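# $\mathcal N=1$ SQCD Beyond the Transverse Field Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the upper edge of the conformal window of $\mathcal N=1$ SQCD, the planar 1-loop anomalous dimensions of operators made of scalars are known to be the levels of a transverse field Ising chain. We compute the corresponding dilatation operator near the lower edge, using the Seiberg dual. We prove that the resulting chain has no local conserved charges other than its Hamiltonian, its length and one $U(1)$ charge. We also prove that it is ordered, with a nonzero staggered magnetization and a domain wall energy bounded below uniformly in the length. At the upper edge we extend the exact solution to operators containing gauginos, and we prove that none of the higher Ising charges extends to the complete 1-loop dilatation operator.

## 1 Introduction

Supersymmetry fixes the dimensions of chiral operators in four-dimensional conformal field theories, but it says little about the rest of the spectrum. One of the few ways to reach large families of unprotected operators is to combine weak coupling with a planar limit, where the dilatation operator becomes a spin chain Hamiltonian. In $\mathcal N=4$ SYM this chain is integrable [1]. It is natural to ask how much of that structure survives with less supersymmetry.

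A basic test case is $SU(N_c)$ SQCD in the conformal window $\frac32N_c<N_f<3N_c$ [2]. In the Veneziano limit [3] it has a weakly coupled description [4] near each edge. Near the upper edge, Poland and Simmons-Duffin [5] showed that the 1-loop dilatation operator on scalars is an Ising chain in a transverse field $N_f/N_c\simeq3$, which lies in the disordered phase. They asked what the chain is at the lower edge and whether it is integrable. They also suggested that the Ising transition might sit exactly at that edge. Liendo and Rastelli [6] then found the complete 1-loop Hamiltonian at the upper edge. Their search for degenerate parity pairs in short operators did not settle its integrability. To our knowledge these questions have remained open.

More is known about related theories. Integrability fails at two loops in $\mathcal N=2$ superconformal QCD [7]. Quiver theories lead to chains whose couplings depend on the local gauge index [8, 9], and there is numerical evidence for chaos in some of them [10].

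In this paper we obtain four results, all at planar 1-loop order.

1. We derive the dilatation operator on all scalar operators at the lower edge.
2. We classify its local conserved charges of every finite range, and find only the obvious ones.
3. We prove that this chain is in an ordered phase, so it is not at the Ising transition.
4. At the upper edge, we solve a sector that strictly contains that of [5]. We then prove that every local charge of the complete chain acts on scalars as a combination of the Hamiltonian and the length.

Proofs that spin chains lack local charges go back to Shiraishi [11] and usually expand the charge in strings of local operators [12]. We use instead the old idea that extra charges restrict scattering [13]. The proof of order is a Peierls argument [14] in a continuous-time expansion like that of [15]. The couplings are fixed numbers of order one, so all constants must be tracked.

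Section 2 reviews the magnetic theory, and section 3 constructs the Hamiltonians. Section 4 treats conserved charges, section 5 establishes order, and section 6 concludes.

## 2 Magnetic SQCD in the Veneziano Limit

The dual theory [2] has gauge group $SU(\tilde N)$, with $\tilde N=N_f-N_c$, and superpotential $W=y\,\mathrm{Tr}(qM\tilde q)$. Its indices are of three types: color $C$, left flavor $L$ and right flavor $R$. As matrices, the chiral scalars connect them cyclically,

$$q:\ C\to L,\qquad M:\ L\to R,\qquad \tilde q:\ R\to C,$$

and their conjugates run backwards. We define

$$h=\frac{N_f}{\tilde N},\qquad \lambda=\frac{g^2\tilde N}{8\pi^2},\qquad \alpha=\frac{|y|^2\tilde N}{8\pi^2},\qquad \tilde\epsilon=\frac{3\tilde N}{N_f}-1 .$$

The lower edge is $\tilde\epsilon\to0$, where $h\to3$. The 1-loop anomalous dimensions of the superfields are $\gamma_M=\alpha/2$ and $\gamma_q=(h\alpha-\lambda)/2$. At the fixed point the $R$-charges require $\gamma_M=-2\gamma_q=\tilde\epsilon$. This gives the known values [16, 17]

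$$\lambda=\left(h+\tfrac12\right)\alpha,\qquad \alpha\simeq2\tilde\epsilon,\qquad \lambda\simeq7\tilde\epsilon. \tag{2.1}$$

Exactly one scalar corresponds to each ordered pair of distinct index types. A generalized single-trace operator with $N$ scalars is therefore a word

$$a_0a_1\cdots a_N,\qquad a_j\in\{C,L,R\},\qquad a_j\ne a_{j+1}.$$

For example, $LRLR$ is $MM^\dagger M$ and $LCLR$ is $q^\dagger qM$. Closed words have $a_N=a_0$, are taken up to cyclic shifts, and give flavor singlets. Open words have flavor indices at both ends and give adjoints or bifundamentals. At one loop the dilatation operator preserves the number of fields and the classical dimension, so these operators form a closed sector.

## 3 The 1-Loop Dilatation Operator

### 3.1 Feynman Graphs

We write the dimensions as $N$ plus the eigenvalues of a matrix $V$, and use words with unit two-point functions.

Since $M$ is neutral, the graphs of order $g^2$ are those computed in [5]. In Feynman gauge the self-energies cancel. The color-contracted pairs $\tilde qq$ and $q^\dagger\tilde q^\dagger$ receive $-\lambda$, while $q^\dagger q$ and $\tilde q\tilde q^\dagger$ receive zero. The flavor-contracted pairs $(qq^\dagger,\tilde q^\dagger\tilde q)$ mix through

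$$\frac{h\lambda}{2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}. \tag{3.1}$$

The term (3.1) is absent for two-field singlets, because the gauge generators are traceless.

There are two kinds of graph of order $|y|^2$. Let $\rho_C=1$ and $\rho_L=\rho_R=h$ be the index ranges in units of $\tilde N$. The first kind is the Yukawa self-energy. For a field connecting types $a$ and $b$, the fermion loop carries the third type $c$ and contributes $\alpha\rho_c/2$.

The second kind comes from the $F$-term potential

$$|y|^2\sum\mathrm{Tr}(ABB^\dagger A^\dagger),\qquad (A,B)=(q,M),\ (M,\tilde q),\ (\tilde q,q).$$

Suppose a quartic vertex with coefficient $\kappa$ joins two adjacent fields and closes an index loop of range $d$. It then adds $\kappa d/8\pi^2$ to $V$. This is the same bubble integral as in the $D$-term graph of [5]. It also follows from first-order perturbation theory on a unit $S^3$, which has volume $2\pi^2$ and constant scalar modes $(a+b^\dagger)/2\pi$.

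For $A:a\to b$ and $B:b\to c$, the four adjacent pairs in the vertex give

$$AB\to\alpha\rho_b\,AB,\qquad B^\dagger A^\dagger\to\alpha\rho_b\,B^\dagger A^\dagger,\qquad BB^\dagger\ \overset{\alpha\sqrt{\rho_a\rho_c}}{\longleftrightarrow}\ A^\dagger A . \tag{3.2}$$

In the last amplitude, the loop factor $\rho_c$ is multiplied by the ratio of norms $\sqrt{\rho_a/\rho_c}$. All other contractions are nonplanar.

### 3.2 Spin Chain Hamiltonian for Dual Quarks and Mesons

Adding these terms gives the magnetic Hamiltonian. Each meson contributes $\alpha/2$ and each dual quark contributes $h\alpha/2$. Each consecutive triple of indices contributes a diagonal term:

| triple | diagonal term | at the fixed point |
|---|---|---|
| $LCR,\ RCL$ | $\alpha-\lambda$ | $-\frac52\alpha$ |
| $CLR,\ RLC,\ CRL,\ LRC$ | $h\alpha$ | $3\alpha$ |
| $CLC,\ CRC$ | $h\lambda/2$ | $\frac{21}4\alpha$ |
| $LCL,\ RCR,\ LRL,\ RLR$ | $0$ | $0$ |

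Finally, an index lying between two indices of the same type $a$ changes to its other allowed value with amplitude $T_a$, where

$$T_C=h\left(\alpha-\tfrac\lambda2\right)\simeq-\tfrac94\alpha,\qquad T_L=T_R=\sqrt h\,\alpha\simeq\sqrt3\,\alpha. \tag{3.3}$$

Supersymmetry provides several checks, all of which hold when $\lambda=(h+\frac12)\alpha$.

- The operator $\tilde qq$ has $V=(h+1)\alpha-\lambda=\gamma_M$, as a descendant of $M^\dagger$ must.
- On the adjoints $(MM^\dagger,q^\dagger q)$ we find $V=\alpha\left(\begin{smallmatrix}1&\sqrt h\\ \sqrt h&h\end{smallmatrix}\right)$. The zero mode is the flavor current. The other eigenvalue, $(1+h)\alpha$, equals that of its descendant $M\tilde qq$.
- On the three singlet bilinears, $V=\alpha vv^T$ with $v=(1,\sqrt h,\sqrt h)$. The nonzero eigenvalue $(1+2h)\alpha$ equals that of $\mathrm{Tr}(qM\tilde q)$. It is also the slope of the Yukawa beta function [17].

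#### 3.2.1 Examples: Three-Field and Four-Field Operators

The bifundamentals $MM^\dagger M$, $q^\dagger qM$ and $M\tilde q\tilde q^\dagger$ have diagonal entries $(\frac32,\frac{13}2,\frac{13}2)\alpha$. The first mixes with each of the others with amplitude $\sqrt3\alpha$. The anomalous dimensions are $\tilde\epsilon$, $13\tilde\epsilon$ and $15\tilde\epsilon$.

There are six four-field singlets. The two that are odd under $L\leftrightarrow R$ have anomalous dimensions $\frac12(53\pm\sqrt{265})\tilde\epsilon$. On the even combinations of the cyclic words $LRLR$, $CLRL$, $CLCL$ and $CLCR$,

$$V=2\tilde\epsilon\begin{pmatrix}2&\sqrt{12}&0&0\\ \sqrt{12}&10&\sqrt6&0\\0&\sqrt6&\frac{33}2&-\frac92\\0&0&-\frac92&\frac{23}2\end{pmatrix}.$$

The lowest eigenvalue is about $1.31\,\tilde\epsilon$, and its eigenvector is mostly $\mathrm{Tr}(MM^\dagger MM^\dagger)$.

### 3.3 Electric Chains with Gauginos

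At the upper edge we measure $V$ in units of the electric 't Hooft coupling. As in [5], the dimers $X=QQ^\dagger$ and $Y=\tilde Q^\dagger\tilde Q$ are spins $\uparrow$ and $\downarrow$. Each dimer contributes $\frac32(1-\sigma^x)$, and each adjacent pair of dimers contributes $\frac12(\sigma^z\sigma^z-1)$.

Let $\chi_\alpha$ be the gaugino. The Hamiltonian density of [6] acts as a number on each two-letter superconformal multiplet in the following products. With $H_k$ the harmonic numbers, Eqs. (3.40), (3.45) and (3.48) of that paper give:

| product containing | eigenvalue on multiplet $k$ | lowest values |
|---|---|---|
| $\chi\chi$ | $2H_k$ for $k\ge1$; zero on $\chi^\alpha\chi_\alpha$ | $2$ on $\chi_{(\alpha}\chi_{\beta)}$, then $3$ |
| $\chi Q,\ \tilde Q\chi$ | $H_{k+1}+H_k-\frac12$ | $\frac12$, then $2$ |
| $Q^\dagger\chi,\ \chi\tilde Q^\dagger$ | $H_{k+2}+H_k-\frac12$ | $1$ |

The pairs in the first column are the lowest states in their products. Words in $X$, $Y$ and $\chi_\alpha$ therefore form a closed sector, in which the gauginos do not move and the Hamiltonian splits into commuting pieces. Each string of gauginos is a Heisenberg chain, with energy $2$ on each triplet bond and $0$ on each singlet bond. Each segment of $\ell$ dimers between gauginos has the Hamiltonian

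$$V_\ell=\ell+2+\frac12\left(-\frac12\sigma_1^z+\sum_{n=1}^{\ell-1}\sigma^z_n\sigma^z_{n+1}+\frac12\sigma^z_\ell-3\sum_{n=1}^\ell\sigma_n^x\right). \tag{3.4}$$

This is an Ising chain with boundary fields, which is solved by a standard method [18, 19]. Add frozen spins $\sigma_0^z=-1$ and $\sigma^z_{\ell+1}=1$, and set $\tau^x_n=\sigma^z_n\sigma^z_{n+1}$ and $\sigma_n^x=\tau^z_{n-1}\tau^z_n$. The bracket becomes

$$\sum_{n=0}^\ell J_n\tau_n^x-3\sum_{n=1}^\ell\tau^z_{n-1}\tau^z_n,\qquad J=(\tfrac12,1,\dots,1,\tfrac12),\qquad \prod_n\tau^x_n=-1.$$

This is a free fermion system. Let $\varepsilon_0,\dots,\varepsilon_\ell$ be the singular values of the bidiagonal matrix with diagonal $J$ and off-diagonal entries $3$. Then

$$\mathrm{spec}\,V_\ell=\Big\{\ell+2+\tfrac12\sum_k\eta_k\varepsilon_k\ :\ \eta_k=\pm1,\ \prod_k\eta_k=-1\Big\}. \tag{3.5}$$

The sign constraint is evident when the transverse field is switched off. It persists because the determinant $\prod J_n$ never vanishes. For example, $\mathrm{Tr}\,\chi_\alpha(X\pm Y)$ have anomalous dimensions $3\mp\frac32$.

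## 4 Conserved Charges

A *local charge* is a sum $I=\sum_jI_j$ of translates of one operator, which commutes with $V$ on all sufficiently long rings. Here $I_j$ acts on a fixed finite number of consecutive fields, and preserves their number and the two outer index types. As usual, rings are taken before the cyclic projection.

The commutator $[V,I]$ is itself local. Its vanishing therefore carries over to infinite chains with finitely many excitations of a periodic background, once the background values are subtracted.

### 4.1 Magnetic Chains

We will prove the following statement, which covers the fixed point (2.1).

> *For $\alpha,\lambda,h>0$ and $\lambda\neq2\alpha$, every local charge of the magnetic chain is a linear combination of $V$, the length $N$, and the number $n$ of antichiral fields.*

We take $\cdots qM\tilde q\,qM\tilde q\cdots$ as a reference state and call antichiral fields magnons. It is useful to treat them as hard rods, as in [20]. Label a lattice $x\in\mathbb Z$ periodically by $C,L,R$. A chiral field covers $[x,x+1]$, and a magnon at $x$ covers $[x-1,x+1]$. This reproduces the index types, because two steps forward equal one step back modulo 3. The lattice has length $N+n$.

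Magnons are at least two sites apart and have a 3-periodic on-site energy $e_x$. They hop between $x$ and $x+1$ with amplitude $t_x=T_{x+2}\ne0$.

Two magnons interact only when they sit at $y-1$ and $y+1$. Their interaction $U_y$ is the sum of the diagonal terms for the two triples centered on $y$ with unequal ends, minus the sum for the two with equal ends:

$$U_C=2(\alpha-\lambda),\qquad U_L=U_R=h\left(2\alpha-\tfrac\lambda2\right).$$

The obstruction to further charges will be

$$U_CT_C^2-U_LT_L^2=-\tfrac12h^2\lambda\,(\lambda^2-5\lambda\alpha+7\alpha^2)\neq0. \tag{4.1}$$

The quadratic factor has negative discriminant, so it cannot vanish.

#### 4.1.1 One Magnon

Suppose first that $I$ preserves $n$. Subtract a multiple of $N+n$ so that it vanishes on the reference state. On one magnon it is then a 3-periodic band matrix $I^{(1)}$. Let $m$ be the largest $|x-y|$ with $I^{(1)}_{xy}\ne0$.

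For large $E$, the equation $t_{x-1}u(x-1)+e_xu(x)+t_xu(x+1)=Eu(x)$ has two Bloch solutions, with $u_E^\pm(x+3)=z(E)^{\pm1}u_E^\pm(x)$. Up to factors $1+O(1/E)$ that are analytic in $1/E$,

$$\frac{u^+_E(x+1)}{u^+_E(x)}\simeq\frac{t_x}E,\qquad \frac{u^-_E(x)}{u^-_E(x+1)}\simeq\frac{t_x}E,\qquad z(E)\simeq\frac{t_0t_1t_2}{E^3}. \tag{4.2}$$

Both are eigenfunctions of $I^{(1)}$, since it commutes with $V$ and with the shift by 3. The eigenvalues are $c_\pm E^m+O(E^{m-1})$, where for every $x$

$$c_+=\frac{I^{(1)}_{x,x-m}}{t_{x-m}\cdots t_{x-1}},\qquad c_-=\frac{I^{(1)}_{x,x+m}}{t_x\cdots t_{x+m-1}} .$$

If $m=0$, or if $m=1$ and $c_+=c_-$, we can make $I^{(1)}$ vanish by subtracting multiples of $V$, $N$ and $n$. In every other case the function

$$f(\zeta)=\frac{c_+\zeta^m+c_-}{(1+\zeta)^m}$$

is nonconstant, and its only pole is at $\zeta=-1$. We now show that this is impossible.

#### 4.1.2 Two Magnons

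Fix a large energy $E$ and a multiplier $Z\ne0,-1$. Let $\mathcal F$ be the space of solutions $\phi(x_1,x_2)$ of the noninteracting equation on all of $\mathbb Z^2$ that obey $\phi(x_1+3,x_2+3)=Z\phi(x_1,x_2)$.

In the separation $d=x_2-x_1$, this equation is a second-order recursion for 3-component vectors. Its outer coefficient matrices have determinants $t_0t_1t_2(1+Z^{\pm1})\neq0$. Hence $\mathcal F$ has dimension six, and its elements are determined by their values at large $d$.

Write $Z=\zeta_0^{-3}$. By (4.2) and the implicit function theorem, the conditions $E_1+E_2=E$ and $z(E_1)/z(E_2)=Z$ have three solutions with $E_1/E_2\to\zeta_k=e^{2\pi ik/3}\zeta_0$ as $E\to\infty$. Each gives a two-dimensional subspace $\mathcal F_k\subset\mathcal F$, spanned by

$$\phi_{12}=u^+_{E_1}(x_1)\,u^-_{E_2}(x_2),\qquad \phi_{21}=u^-_{E_2}(x_1)\,u^+_{E_1}(x_2).$$

On $\mathcal F_k$, the operator $I_{\rm free}=I^{(1)}\otimes1+1\otimes I^{(1)}$ has eigenvalue $E^m[f(\zeta_k)+O(1/E)]$. The three functions $f(e^{2\pi ik/3}\zeta)$ have different poles, so we can choose $\zeta_0$ to make the three values distinct. The $\mathcal F_k$ are then exactly the eigenspaces of $I_{\rm free}$ in $\mathcal F$.

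A solution of the interacting problem is defined for $d\ge2$, and obeys the free equation for $d\geq3$. It extends uniquely to an element of $\mathcal F$. The remaining equation at $d=2$ becomes three contact conditions,

$$t_{y-1}\phi(y,y+1)+t_y\phi(y-1,y)-U_y\,\phi(y-1,y+1)=0,\qquad y=0,1,2. \tag{4.3}$$

The interacting solutions thus form a subspace of $\mathcal F$ of dimension at least three. The charge $I$ preserves this subspace and agrees with $I_{\rm free}$ at large $d$. The subspace is therefore invariant under $I_{\rm free}$ and contains one of its eigenvectors. In other words, for some $k$ a nonzero combination of $\phi_{12}$ and $\phi_{21}$ obeys (4.3).

Insert these two functions in the left side of (4.3), and divide by $u^+_{E_1}(y)u^-_{E_2}(y)$. By (4.2), the results are

$$-\frac{U_yE_1E_2}{t_{y-1}t_y}+O(E)\qquad\text{and}\qquad t_{y-1}t_y\left(\frac1{E_1}+\frac1{E_2}\right)+O(E^{-2}).$$

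The second is nonzero for large $E$. A combination can vanish for all three $y$ only if their ratio is independent of $y$. Taking $E\to\infty$, we find that

$$\frac{U_y}{t_{y-1}^2t_y^2}=\frac{U_yT_y^2}{(t_0t_1t_2)^2}$$

is independent of $y$. This contradicts (4.1).

#### 4.1.3 Any Number of Magnons

It remains to exclude charges that are invisible on one magnon. Since $V$ preserves $n$, we may assume that $I$ changes $n$ by a definite amount $r$. This is a multiple of 3, because the outer index types are fixed. Taking the adjoint if necessary, we assume $r\ge0$. When $r=0$ we subtract the obvious charges, so that $I$ vanishes for $n\le1$.

Suppose $I\ne0$. Let $n$ be the smallest magnon number on which it acts nontrivially, and put $p=n+r\ge2$.

In any nonzero matrix element from this sector, the $p$ final magnons lie within a bounded distance of each other. Indeed, a distant spectator in an off-diagonal element could be replaced by two chiral fields, giving an equal element with smaller $n$. Likewise, a diagonal element is a sum over well-separated groups of magnons.

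The image of this sector under $I$ is thus a $V$-invariant space of wavefunctions with bounded spread $x_p-x_1$. Choose a wavefunction $\phi$ in it that attains the largest spread. Among its configurations with that spread, choose one as follows:

- If $p\ge3$, minimize $x_2-x_1$.
- If $p=2$, maximize $x_1$. Here $r=0$, so we may take $\phi$ to have finite support.

Only two configurations can contribute to $V\phi$ at $(x_1,\dots,x_{p-1},x_p+1)$. One is the chosen configuration. The other is $(x_1+1,\dots,x_p+1)$, with the interior magnons unmoved, and $\phi$ vanishes there by our choice. So $V\phi$ has a larger spread than $\phi$, which is a contradiction.

Hence $I$ vanishes for every finite number of magnons, and by locality it vanishes on long rings. This completes the proof.

### 4.2 Electric Chains

The Ising chain has infinitely many local charges [21]. We now show that they are special to the scalar sector.

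> *If $I$ is a local charge of the complete 1-loop electric chain, then its matrix elements between long closed scalar words are those of $aV+bN$, for some constants $a,b$.*

We may take $I$ Hermitian. We may also project it onto any $V$-invariant subspace without spoiling $[V,I]=0$.

Every letter obeys $\Delta^{(0)}-j\ge1$, where $j$ is the third component of its left-handed spin. Equality holds for the scalars, the quark fermions $\psi_+$ and $\tilde\psi_+$, the gaugino $\chi_+$ and the field strength $F_{++}$. These letters therefore form a closed sector. It contains no conjugate vector multiplets, so the Hamiltonian of [6] preserves the positions of the vector multiplets. It also preserves the total number of letters $\psi_+,\tilde\psi_+,F_{++}$, which we call excitations.

Place a segment of $\ell$ dimers in an infinite string of $\chi_+$. With no excitations, the Hamiltonian is $V_\ell$ of (3.4), and $I$ acts as a matrix $I_\ell$ that commutes with it. Choose a common eigenbasis, with eigenvalues $E_i$ and $I_i$.

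Now add one excitation. To the left of the segment it is an $F_{++}$ at distance $x=1,2,\dots$. The two orderings of $F_{++}$ and $\chi_+$ combine into states of energy 2 and 3, so it hops with amplitude $t=\frac12$ after a choice of phases. We absorb its constant on-site energy into the zero of energy.

At $x=1$ there is an additional diagonal term $v$, which depends on the first spin:

- For $\downarrow$, the pair $F_{++}\tilde Q^\dagger$ is a supersymmetry descendant of $\chi_+\tilde Q^\dagger$, so the bond energy is unchanged.
- For $\uparrow$, the descendant of $\chi_+Q$ contains both $F_{++}Q$ and $\chi_+\psi_+$. The pair $F_{++}Q$ therefore also overlaps the multiplet of energy 2, and its mean bond energy exceeds $\frac12$.

Thus $v=v_0+v_1\sigma_1^z$ with $v_1\neq0$.

Consider the resolvent $G=(E-V)^{-1}$ in the one-excitation sector, for large real $E$. Let $\mathsf z$ be the small solution of $t(\mathsf z+\mathsf z^{-1})=E-V_\ell$, with eigenvalues $z_i$. The free half-line has resolvent

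$$g_{xy}=\frac{\mathsf z^{|x-y|}-\mathsf z^{x+y}}{t(\mathsf z^{-1}-\mathsf z)},\qquad g_{x1}=\frac{\mathsf z^x}{t}.$$

Eliminating the states in which the excitation lies inside or to the right of the segment leaves a self-energy $\Sigma=v+O(1/E)$ at $x=1$. Hence $G_{xy}=g_{xy}+g_{x1}\Sigma(1-g_{11}\Sigma)^{-1}g_{1y}$, which has the form

$$G_{xy}=\frac{\mathsf z^{|x-y|}}{t(\mathsf z^{-1}-\mathsf z)}+\mathsf z^x\,\mathcal R\,\mathsf z^y,\qquad \mathcal R=\frac v{t^2}+O(1/E). \tag{4.4}$$

Far from the segment, $I$ acts as $I_\ell$ plus a Laurent polynomial $\iota$ in the shift of $x$. This polynomial does not depend on $\ell$. Evaluating $[I,G]=0$ at large $x$ and $y$ gives

$$\mathcal R_{ik}\left[\iota(z_i)+I_i-\iota(1/z_k)-I_k\right]=0. \tag{4.5}$$

Whenever $v_{ik}\ne0$, the bracket must vanish for all large $E$.

Since $[\sigma_1^z,V_\ell]\neq0$, there is such a pair with $E_i\ne E_k$. As functions of $E$, the quantities $z_i$ and $z_k$ have branch points at $E_i\pm2t$ and $E_k\pm2t$. Continuing around a branch point of $z_i$ alone gives $\iota(z)=\iota(1/z)$. Hence $\iota(z)=P(tz+t/z)$ for a polynomial $P$. The bracket now says that $P(E-E_i)-P(E-E_k)$ is constant, so $P$ is linear. Call its slope $a$.

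Returning to (4.5), we have $I_i-aE_i=I_k-aE_k$ whenever $v_{ik}\ne0$. Thus $I_\ell-aV_\ell$ commutes with both $\sigma_1^z$ and $V_\ell$. It then commutes with $[\sigma_1^z,V_\ell]\propto\sigma^y_1$, and so acts trivially on the first spin.

It follows that it commutes with the coefficient of $\sigma_1^z$ in $V_\ell$, and therefore with $\sigma_2^z$. It also commutes with the Hamiltonian of the remaining spins. By induction, $I_\ell-aV_\ell$ is a multiple of the identity.

The slope $a$ is the same for all $\ell$, and any finite scalar pattern can be placed deep inside a long segment. So $I-aV$ has no off-diagonal elements between scalar words, and its diagonal elements are unchanged by flipping a spin. On long rings it is therefore proportional to the length, as claimed.

The proof also shows that a local charge cannot move $F_{++}$ by more than one site in the $\chi_+$ background. A regular $R$-matrix would supply a charge $\sum_j[V_{j,j+1},V_{j+1,j+2}]$, up to two-site terms [22]. That operator moves $F_{++}$ by two sites with amplitude $\pm t^2$. The complete chain is therefore not integrable in this standard sense.

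## 5 Order at the Lower Edge

We return to the magnetic fixed point, and consider open words with $a_0=L$ and $N\ge3$ fields. The pure meson word $LRLR\cdots$ is an adjoint for even $N$ and a bifundamental for odd $N$. We call its representation *untwisted*, and the other one *twisted*.

Every field has at least one flavor index. Set $s_j=+1$ if that index of the $j$th field agrees with the pure meson word at the same position, and $s_j=-1$ otherwise. For a meson, both indices give the same answer. This is the Ising order parameter, since $\mathrm{Tr}(XYXY\cdots)$ is $\mathrm{Tr}(MM^\dagger MM^\dagger\cdots)$ when $M=\tilde QQ$.

> *At every length, the lowest twisted 1-loop anomalous dimension exceeds the lowest untwisted one by at least $\frac{19}{20}\tilde\epsilon$. In the lowest state, $\langle s_j\rangle>\frac14$ for all $j$ beyond a fixed distance from the ends, independently of $N$.*

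In the Ising chain, the analogous splitting and magnetization survive at large length only strictly inside the ordered phase [23].

### 5.1 Domain Wall Variables

Mark each site $j=1,\dots,N-1$ with one of three labels:

- $0$ if $a_j$ is a flavor index;
- $c$ if $a_j=C$ and its two neighbors agree;
- $w$ if $a_j=C$ and its two neighbors differ.

This identifies words with strings in which no two adjacent sites are occupied. Each $w$ is a domain wall. Twisted words have an odd number of walls, and $s_j$ is the parity of the number of walls on sites $i<j$.

Let $n_j$ project onto $\{c,w\}$ and $w_j$ onto $w$. Let $A_j$ exchange $0\leftrightarrow c$ when the constraint allows it, and let $B_j$ exchange $c\leftrightarrow w$. After conjugating by $(-1)^{\sum n_j}$, section 3.2 gives $V=\alpha(\frac N2+K)$, with

$$K=\sum_{j=1}^{N-1}\left(b_jn_j-\tfrac52w_j-\sqrt3A_j\right)-\sum_{j=1}^{N-3}\left(\tfrac34n_jn_{j+2}+\tfrac94B_jB_{j+2}\right). \tag{5.1}$$

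Here $b_j=8$, except that $b_1=b_{N-1}=5$. Each color index costs 2 in self-energy and 3 for each adjacent triple. The term $-\frac34$ corrects $3+3$ to $\frac{21}4$ on $CLC$ and $CRC$. We write $E_*$ for the lowest eigenvalue of $K$ over all strings.

### 5.2 A Local Energy Bound

Let $S$ be a set of pairwise nonadjacent sites. Let $\partial S$ count the pairs $(j,k)$ with $j\in S$, $k\notin S$ and $|j-k|=2$. Add to $K$ a term $-\frac34n_k$ for each such pair. Then restrict to strings that are empty on $S$ and on its nearest neighbors, and call the result $K_S$. We claim that

$$K_S\ \ge\ E_*+\tfrac7{20}|S|-\tfrac18\,\partial S. \tag{5.2}$$

Let $\phi$ be a normalized ground state of $K_S$, with energy $E'$. For a site $k$ in one of the pairs, let $p_0,p_c,p_w$ be the norms of the components of $\phi$ with the three labels at $k$.

On strings with $n_k=1$, the terms not involving $k$ form a restriction of $K_S$, so they are at least $E'$. The terms involving $k$ are at least $\frac{17}4-\frac52w_k$. To see this, note that one site at distance two lies in $S$ and lowers the energy by $\frac34$. The other lowers it by at most $\frac34+\frac94=3$, and is absent if $b_k=5$.

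Taking the inner product of the eigenvalue equation with the $n_k=1$ component gives

$$\sqrt3\,p_0p_c\ \ge\ \tfrac52p_c^2+\tfrac74(p_c^2+p_w^2)\ \ge\ \sqrt{\tfrac{35}2}\;p_c\sqrt{p_c^2+p_w^2}.$$

Hence $p_c^2+p_w^2\le\frac6{35}p_0^2$, and $\langle n_k\rangle\le\frac6{41}<\frac16$. It follows that $\langle\phi|K|\phi\rangle\le E'+\frac18\partial S$.

Now place on each site of $S$ the ground state of $\left(\begin{smallmatrix}0&-\sqrt3\\-\sqrt3&8\end{smallmatrix}\right)$ in the basis $(0,c)$. Its energy is $4-\sqrt{19}<-\frac7{20}$, and the expectation value is lower still if $b_j=5$. The new $nn$ terms are nonpositive, and the new $BB$ terms have zero expectation value. This trial state gives $E_*\le E'+\frac18\partial S-\frac7{20}|S|$, which is (5.2).

### 5.3 Summing over Clusters

Expand $e^{-\beta K}$ in the off-diagonal terms of (5.1). The result is a sum over histories in Euclidean time, with positive weights.

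We call a maximal time interval during which a site is occupied a *stick*. A stick is created and destroyed in state $c$, with weight $\sqrt3$ at each end. A $BB$ event is a *bridge* of weight $\frac94$. It joins two sticks at distance two and switches both between $c$ and $w$. A *cluster* is a maximal set of sticks connected by bridges.

Fix a cluster or union of clusters $\Gamma$, which occupies the sites $S(t)$ at time $t$. Summing over the rest of the history gives a time-ordered exponential of $-K_{S(t)}$, with projections at the times when $S$ changes. We bound its norm using (5.2). The histories containing $\Gamma$ then have total weight at most $e^{-\beta E_*}W(\Gamma)$, where

$$W(\Gamma)=(\sqrt3)^{\#\text{ends}}\left(\tfrac94\right)^{\#\text{bridges}}\exp\left\{-\!\int\! dt\Big[\sum_{j\in S}\big(b_j+\tfrac7{20}-\tfrac52w_j\big)-\tfrac34\,\pi(S)-\tfrac18\,\partial S\Big]\right\}. \tag{5.3}$$

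Here $\pi(S)$ counts the pairs in $S$ at distance two. Ends at the initial or final time are not counted.

To sum (5.3), we build $\Gamma$ one stick at a time, starting from specified *root* sticks. Each stick is built together with all of its bridges. A bridge whose other stick has not yet been built is *loose*. At each step we select a loose bridge by a fixed rule, and grow the stick through its free end, upwards and downwards. The two halves start in opposite states, which gives two choices. Every $\Gamma$ is built in exactly one way.

While growing a stick at site $j$, call a side $j\pm2$ *closed* at time $t$ if an earlier stick occupies it, and *open* otherwise. On a closed side all bridges are already specified. Meeting one switches the state at no further cost. New bridges occur only on open sides, with total weight per unit time $\nu(t)=\frac94\times(\text{number of open sides})$.

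We charge the new stick $\frac34$ per unit time for each closed side and $\frac18$ for each open side. These charges cover the last two terms of (5.3). Including its share of $\nu$, each side then costs at most $\frac94+\frac18=\frac{19}8$. The weight of the stick therefore decays at a rate of at least $\nu+r_j$ in state $c$, and at least $\nu+r_j-\frac52$ in state $w$. Here

$$r_j=8+\tfrac7{20}-\tfrac{19}4=\tfrac{18}5\quad(1<j<N-1),\qquad r_1=r_{N-1}=5+\tfrac7{20}-\tfrac{19}8=\tfrac{119}{40}.$$

In all cases $r_j-\frac52\ge\mu\equiv\frac{19}{40}$.

Compare this with a random process in which new bridges appear at rate $\nu(t)$, and the stick ends at rate $r_j$ while in state $c$. The weight of a half-stick, multiplied by $e^{\mu\times(\text{time spent in }w)}$, is at most $x_j\equiv\sqrt3/r_j$ times its probability density in this process.

Let $|\Gamma|_w$ be the total time spent in state $w$ by the sticks of $\Gamma$. Giving each of the two starting choices probability $\frac12$, we obtain

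$$W(\Gamma)\,e^{\mu|\Gamma|_w}\ \le\ \mathbb P(\Gamma)\prod_{\text{root halves}}x_j\prod_{\text{other sticks}}\theta_j,\qquad \theta_j=2x_j^2. \tag{5.4}$$

Here $\mathbb P$ is the density for the process to produce $\Gamma$. Its total mass is at most one, since outcomes that violate a constraint are discarded. A half-stick that reaches the final time lacks its factor $x_j$.

The essential point is that every $\theta_j$ is less than one. In the bulk $\theta_j=\theta\equiv\frac{25}{54}$, and at the two end sites $\theta_j<0.68$.

### 5.4 Wall Energy and Magnetization

Let $\eta$ be a string that cannot be reached from the empty string $\varnothing$ by the moves of $K$. Every twisted string is of this kind, because the moves preserve the parity of the number of walls.

In the expansion of $\langle\eta|e^{-\beta K}|\eta\rangle$, let $\Gamma$ be the union of the clusters that touch the initial time. Take the sticks present at that time as roots. By itself, $\Gamma$ is an allowed history starting from $\eta$. It must contain a wall at all times, since a string without walls can be emptied. Hence $|\Gamma|_w\ge\beta$.

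Fewer than $N$ half-sticks reach the final time, so (5.4) gives

$$\langle\eta|e^{-\beta K}|\eta\rangle\le(\min_jx_j)^{-N}\,e^{-\beta(E_*+\mu)}.$$

Summing over $\eta$ and taking $\beta\to\infty$ shows that every eigenvalue supported on such strings is at least $E_*+\mu$. Since $\mu\alpha=\frac{19}{20}\tilde\epsilon$, this proves the first statement.

It also shows that the ground state $\Omega$ is supported on strings connected to $\varnothing$. By the Perron–Frobenius theorem it is unique, and $\langle\Omega|\varnothing\rangle>0$. Its diagonal expectation values can therefore be computed at $t=0$ from histories on $[-\beta,\beta]$ that begin and end at $\varnothing$, as $\beta\to\infty$.

In this limit, the probability density for a given cluster $\Gamma$ to occur is at most $W(\Gamma)$. Indeed, the evolution before and after $\Gamma$ contributes two factors $\|e^{-t(K-E_*)}\varnothing\|\to\langle\Omega|\varnothing\rangle$, and these cancel against the normalization. At finite $\beta$ the density is at most $W(\Gamma)/\langle\Omega|\varnothing\rangle^2$. By (5.4), dominated convergence then justifies taking the limit inside the sums below.

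Each cluster in these histories has an even number of walls at every time. If $s_j=-1$ at $t=0$, some cluster must therefore have walls at sites $k<j\le l$ at that time.

Write $l-k=2m$. There are at most $2m$ such pairs for each $m$. Take the two sticks carrying these walls as roots. The cluster also contains a stick on each of the $m-1$ sites $k+2,\dots,l-2$. If neither root is at an end site, (5.4) bounds the total weight by $(\theta/2)^2\theta^{m-1}$. Pairs involving an end site contribute $O(\theta^{d/2})$, where $d$ is the distance from $j$ to the nearest end. Thus

$$\mathrm{Prob}(s_j=-1)\le\sum_{m\ge1}2m\,\frac{\theta^{m+1}}4+O(\theta^{d/2})=\frac12\left(\frac{25}{29}\right)^2+O(\theta^{d/2}),$$

and

$$\langle s_j\rangle\ \ge\ \frac{216}{841}-O(\theta^{d/2}). \tag{5.5}$$

The error is uniform in $N$, and $216/841>\frac14$. This proves the second statement.

## 6 Conclusions

The planar 1-loop spin chain for scalar operators in $\mathcal N=1$ SQCD is now known at both edges of the conformal window. At the upper edge the Ising solution extends to words with gauginos, but its higher charges do not extend to the complete chain. At the lower edge there are no higher local charges even in the scalar sector. Both obstructions appear at the first nontrivial order in perturbation theory.

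The two edges also lie in different phases. The electric chain is disordered, while the magnetic chain is ordered around the pattern $MM^\dagger MM^\dagger\cdots$. The leading-order chain at $N_f/N_c=3/2$ is therefore not critical, contrary to the suggestion in [5]. If the two chains are connected through the window, one would expect a transition strictly inside it. We have not proved this, since at finite coupling the length of an operator is not conserved and the order parameter needs a new definition.

Several other questions remain. Our bounds on the wall energy and magnetization are not sharp, and we have not proved a gap within the untwisted sector. Our results on charges concern densities of finite range. In the electric theory they determine the action on scalar words, rather than on every sector. It would be interesting to remove these restrictions, and to see whether 2-loop corrections move the two chains towards each other.
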